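\documentclass[11pt]{llncs}
\usepackage{amssymb,amsmath,stmaryrd}
\usepackage[colorlinks,citecolor=red]{hyperref}
\usepackage{fullpage}

\newcommand{\act}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\ACK}{\textsf{ACKERMANN}}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\sz}{\mathrm{sz}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Branching Bisimilarity of PDA's with Tame Silent Transitions is Ackermann-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
S\'enizergues proved that bisimilarity is decidable for PDA with deterministic silent transitions, and Jan\v{c}ar and Schmitz placed the problem in \ACK.
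For nondeterministic silent transitions Fu and Yin stated decidability theorems, without complexity bounds, for the branching bisimilarity of $\epsilon$-popping PDA and of normed $\epsilon$-pushing PDA.
We prove that both problems are \ACK-complete.
The upper bound holds for a larger, decidable class of processes, which may be unnormed and may both push and pop silently.
It suffices that no reachable process has infinitely many silent descendants of its own norm.
\end{abstract}

\section{Introduction}

\begin{quote}
``While this delineates the decidability border for equivalences of pushdown processes, the computational complexity of the bisimilarity problem is open.''

\hfill -- Jan\v{c}ar and Schmitz, 2019
\end{quote}
The border in question is drawn by the silent transitions of a pushdown automaton (PDA).
Call a silent transition deterministic if it has no alternative whenever it is enabled.
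After solving the equivalence problem of deterministic PDA~\cite{Sen01}, S\'enizergues proved that weak bisimilarity is decidable when all silent transitions are deterministic~\cite{Sen05}.
The complexity on this side of the border is now known.
Jan\v{c}ar showed the problem to be \ACK-hard~\cite{Jan14} and gave a new decidability proof based on first-order grammars~\cite{Jan21}.
Jan\v{c}ar and Schmitz derived the matching upper bound from that proof~\cite{JS19}.
Zhang, Yin, Long and Xu showed that hardness needs no silent transitions at all~\cite{ZYLX20}.

For nondeterministic silent transitions two restrictions have been studied.
\begin{quote}
{\em $\epsilon$-Popping}. No silent transition lengthens the stack.

{\em $\epsilon$-Pushing}. No silent transition shortens the stack.
\end{quote}
A PDA is normed, or an nPDA, if every configuration can empty its stack.
Weak bisimilarity is undecidable under either restriction, even for nPDA~\cite{JSr08}.
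The finer branching bisimilarity $\simeq$ of van Glabbeek and Weijland~\cite{vGW96} is undecidable for unrestricted nPDA~\cite{YFHHT14}.
According to the main theorems of Fu and Yin~\cite{FY14}, it is decidable for $\epsilon$-popping PDA and for $\epsilon$-pushing nPDA, and it is $\Sigma^1_1$-complete for $\epsilon$-pushing PDA.
A later manuscript of theirs is devoted to the normed pushing case~\cite{FYpush}.
The algorithms of~\cite{FY14} run two semidecision procedures side by side.
To our knowledge no upper bound on the complexity of either problem has been given.
Fig.~\ref{fig-before} shows the situation.

\begin{figure}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
 & Deterministic $\epsilon$ & $\epsilon$-Popping {\bf PDA} & $\epsilon$-Pushing {\bf nPDA} & $\epsilon$-Pushing {\bf PDA}\\ \hline\hline
Decidable & Yes~\cite{Sen05} & Yes~\cite{FY14} & Yes~\cite{FY14,FYpush} & No~\cite{FY14}\\ \hline
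Upper bound & \ACK~\cite{JS19} & ? & ? & $\Sigma^1_1$\\ \hline
\end{tabular}
\end{center}
\caption{Earlier Results on Branching Bisimilarity\label{fig-before}}
\end{figure}

There is a specific obstacle to extending~\cite{JS19}.
The proofs in this area eliminate an unknown $x$ by deriving an equation $x=H(x)$ and substituting its unique solution.
If $H$ can reach $x$ silently, the solution is not unique.
Every process solves $x=\epsilon.x$, and every process with an $a$-transition to $t$ solves $x=\epsilon.x+a.t$.
The difficulty also affects the cancellation rule for $\epsilon$-popping PDA in~\cite{FY14}.
Read literally, that rule uses the first equation to identify $a.b.{\bf 0}$ with $a.{\bf 0}$.
We do not rely on the decidability theorems of that paper.

Our contributions are the following.
\begin{enumerate}
\item We call a process {\em tame} if no process reachable from it has infinitely many silent descendants of its own norm.
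Here the norm records the distance to each letter.
We prove the following results.
\begin{itemize}
\item Tameness is decidable in elementary time (Lemma~\ref{lem-test}).
\item Branching bisimilarity of tame processes is decidable, and belongs to \ACK\ (Theorem~\ref{thm-upper}).
This covers both decidable classes of~\cite{FY14}, the class of~\cite{JS19}, and processes that lie in none of them.
\item Branching bisimilarity is \ACK-complete for tame processes, $\epsilon$-popping PDA, $\epsilon$-popping nPDA and $\epsilon$-pushing nPDA (Theorem~\ref{thm-main}).
This answers the complexity question with which~\cite{FY14} ends.
The upper bounds are new; the lower bound comes from~\cite{Jan14,ZYLX20}.
\end{itemize}
\item We give a way around the obstacle.
We define approximants of $\simeq$ that are finitely branching and closed under substitution.
We then work in an interval of levels over which they do not change on a fixed finite set of terms.
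In such an interval each unknown can be replaced by the sum of its transitions that change the equivalence class.
After this replacement every equation that arises has a unique solution.
\end{enumerate}

Several tools are borrowed.
Balancing and the elimination of variables go back to S\'enizergues~\cite{Sen01,Sen05} and Stirling~\cite{Sti98}, and we adapt the form Jan\v{c}ar gave them~\cite{Jan21}.
The final iteration and its ranking function follow~\cite{JS19}.
Our approximants are built from the coloured traces of~\cite{vGW96}.
The idea of bounding silent pushing by norms, which Lemma~\ref{lem-bound} generalizes, is Fu and Yin's~\cite{FY14}.

Section~\ref{sec-syntax} presents processes as terms.
Section~\ref{sec-bb} introduces the approximants.
Section~\ref{sec-fb} shows that tameness makes them effective.
Section~\ref{sec-upper} proves the upper bound, and Section~\ref{sec-lower} matches it.
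Section~\ref{sec-conclusion} lists open problems.

\section{Syntax and Semantics}\label{sec-syntax}

A PDA $\Gamma$ has finite sets $\mathcal{Q}$ of states, $\mathcal{V}$ of stack symbols and $\cL$ of letters.
It has finitely many rules $pX\act{\ell}q\beta$, where $p,q\in\mathcal{Q}$, $X\in\mathcal{V}$, $\beta\in\mathcal{V}^*$ and $\ell\in\cL\cup\{\epsilon\}$.
A {\em process} is a word $p\alpha\in\mathcal{Q}\mathcal{V}^*$, and the rule above induces the transitions $pX\alpha\act{\ell}q\beta\alpha$.
We write $\Longrightarrow$ for the reflexive and transitive closure of $\act{\epsilon}$.

The {\em norm} $\|P\|$ maps each letter $a$ to the least number of non-silent transitions on a path from $P$ to a process that enables $a$.
The value is $\infty$ if there is no such path.
No component of the norm decreases along a silent transition.

\begin{definition}
A process $P$ is {\em tame} if for every $P'$ reachable from $P$ the set $\{P''\mid P'\Longrightarrow P''\text{ and }\|P''\|=\|P'\|\}$ is finite.
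\end{definition}

For an example take one state, omitted from the notation, and the rules
\[X\act{\epsilon}XY,\quad X\act{a}XZ,\quad X\act{\epsilon}\epsilon,\quad Y\act{b}\epsilon,\quad Z\act{c}\epsilon,\quad Z\act{\epsilon}\epsilon,\quad U\act{d}XU.\]
The process $XU$ never empties its stack, and its descendants silently push and pop unboundedly many symbols.
It is tame because every silent push increases the distance to $d$.

We fix an input $(\Gamma,P,Q)$ of size $\fg$.
A number is {\em small} if it is bounded by a fixed elementary function of $\fg$.
Every small constant below can be computed in elementary time.

As in~\cite{FY14,Jan21} we regard processes as trees.
An {\em exit} of $pX$ is a state $r$ such that the process $r\epsilon$ is reachable from $pX$.
There are two kinds of {\em symbols}.
\begin{itemize}
\item The symbol $\langle pX\rangle$ has one argument for each exit of $pX$.
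\item For $m\ge0$ and $\ell_1,\ldots,\ell_m\in\cL\cup\{\epsilon\}$ there is an $m$-ary {\em sum} symbol.
Its application is written $\sum_i\ell_i.t_i$. The empty sum is ${\bf 0}$.
\end{itemize}
Each {\em variable} $x$ has a {\em sort} $\Sigma(x)\subseteq\cL$, and there are infinitely many variables of each sort.
A {\em term} is a possibly infinite tree over symbols and variables with finitely many distinct subterms.
Their number is the {\em size} $\sz(t)$.
For finite terms the {\em height} is given by $\hgt(x)=0$ and $\hgt(A(\vec t))=1+\max_i\hgt(t_i)$, where $\max\emptyset=0$.
Substitutions have finite domain and are written on the right.

Choose a variable $x_q$ for each state $q$.
Put $\tr{q\epsilon}=x_q$ and $\tr{qY\beta}=\langle qY\rangle(\tr{r\beta})_r$, where $r$ ranges over the exits of $qY$.
The transitions of non-variable terms are the substitution instances of
\[\tr{pX}\act{\ell}\tr{q\beta}\ \text{ for each rule }pX\act{\ell}q\beta,\qquad\qquad \textstyle\sum_i\ell_i.x_i\act{\ell_j}x_j .\]
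A variable $x$ has just one transition, the non-silent loop $x\act{x}x$.
We identify the process $q\beta$ with the term obtained from $\tr{q\beta}$ by substituting ${\bf 0}$ for all variables.
This identification is a strong bisimulation.

A path is understood to come with the rules it applies.
A path from $E\sigma$ is the image $\pi\sigma$ of a path $\pi$ from $E$ until $\pi$ arrives at some $x\in\dom\sigma$.
At that moment the path {\em exposes} $x$, or the corresponding occurrence of the subterm $x\sigma$.
The notation $\pi\sigma$ always presupposes that $\pi$ uses no loop of a variable in $\dom\sigma$.

A {\em label} $g$ is a letter or a variable.
The norm $\|t\|(g)$ is defined for all labels as it was for letters.
It satisfies
\begin{equation}\label{eq-norm}
\|E\sigma\|(g)=\min\big(\{\|E\|(g)\mid g\notin\dom\sigma\}\cup\{\|E\|(x)+\|x\sigma\|(g)\mid x\in\dom\sigma\}\big).
\end{equation}
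Put $\Sigma(a)=\{a\}$ for a letter $a$.
The {\em sort} of a term is $\Sigma(t)=\bigcup\{\Sigma(g)\mid\|t\|(g)<\infty\}$.
By~(\ref{eq-norm}), $\Sigma(E\sigma)$ depends only on $E$ and the sorts $\Sigma(x\sigma)$.
We say that $\sigma$ {\em respects sorts} if $\Sigma(x\sigma)=\Sigma(x)$ for all $x$.
In that case $\Sigma(E\sigma)=\Sigma(E)$.

There is a small $\fm\ge1$ such that, for every symbol $A$, each finite value of $\|A(\vec x)\|$ is attained by a path of at most $\fm$ transitions.
Indeed, the paths from $pX$ to an exit or to an enabled letter are generated by a context-free grammar with polynomially many nonterminals.
Cutting a repeated nonterminal out of a branch of a derivation tree adds no letters.
It follows that every occurrence at depth $j$ in a term can be exposed by at most $\fm j$ transitions.
It also follows that each finite value of $\|t\|$ is attained within $\fm\cdot\sz(t)$ transitions, and within $\fm\cdot\hgt(t)$ transitions if $t$ is finite.

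\section{Branching Bisimilarity and Its Approximants}\label{sec-bb}

\begin{definition}
A symmetric relation $\mathcal{B}$ is a {\em branching bisimulation} if $s\,\mathcal{B}\,t$ and $s\act{\ell}s'$ imply one of the following:
\begin{enumerate}
\item $\ell=\epsilon$ and $s'\,\mathcal{B}\,t$;
\item $t\Longrightarrow t''\act{\ell}t'$ for some $t'',t'$ with $s\,\mathcal{B}\,t''$ and $s'\,\mathcal{B}\,t'$.
\end{enumerate}
The largest such relation is written $\simeq$.
\end{definition}

It is known that $\simeq$ is an equivalence, and that $s\Longrightarrow u\Longrightarrow t\simeq s$ implies $u\simeq s$~\cite{vGW96}.

A silent path from $s$ to $s'$ is {\em neutral} if for each $a\in\Sigma(s)$ there is a label $g$ with $a\in\Sigma(g)$ and $\|s\|(g)=\|s'\|(g)<\infty$.
For terms without variables this says that $\|s\|=\|s'\|$.
A {\em move} is a neutral path, possibly empty, followed by at most one further transition.
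Norms are monotone along silent paths, so every segment of a move is a move.
The definition of neutrality is chosen to make the next lemma true.

\begin{lemma}\label{lem-reflect}
Let $\sigma$ respect sorts. If $\pi\sigma$ is neutral then so is $\pi$. If $\pi\sigma$ is a move then so is $\pi$.
\end{lemma}
\begin{proof}
The second statement follows from the first.
Let $\pi$ lead from $E$ to $E'$ and let $a\in\Sigma(E)=\Sigma(E\sigma)$.
Choose $g$ with $a\in\Sigma(g)$ and $\|E\sigma\|(g)=\|E'\sigma\|(g)<\infty$.
Each entry of the minimum~(\ref{eq-norm}) for $E$ is at most the corresponding entry for $E'$.
Hence an entry that attains the minimum for $E'$ has the same value for $E$.
If this entry is $\|E'\|(g)$, then $g$ is the required label.
If it belongs to $x$, then $\|E\|(x)=\|E'\|(x)<\infty$ and $a\in\Sigma(x\sigma)=\Sigma(x)$.
\qed\end{proof}

We define equivalences $\simeq_k$ by induction.
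Let $s\simeq_0t$ if $\|s\|=\|t\|$.
Given a path $t_0\act{\ell_1}\cdots\act{\ell_m}t_m$, let $C_i$ be the $\simeq_k$-class of $t_i$.
The {\em $k$-trace} of the path is obtained from $C_0\ell_1C_1\ldots\ell_mC_m$ by contracting every factor $C\epsilon C$ to $C$.
Its {\em length} is the number of actions that remain.
Let $s\simeq_{k+1}t$ if the moves from $s$ and the moves from $t$ have the same set of $k$-traces.

The empty move shows that ${\simeq_{k+1}}\subseteq{\simeq_k}$.
Neutrality depends only on the norms of the endpoints.
So if a path has the $k$-trace of some move, then its shortest prefix with that trace is a move.
To prove $s\simeq_{k+1}t$ it therefore suffices to answer moves by arbitrary paths.
We also get the following {\em transfer property}.
\begin{quote}
If $s\simeq_{k+1}t$ and $s\act{\ell}s'$, then either $\ell=\epsilon$ and $s'\simeq_kt$, or there is a move $t\Longrightarrow t''\act{\ell}t'$ with $t''\simeq_ks$ and $t'\simeq_ks'$.
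\end{quote}

\begin{lemma}\label{lem-alg}
The following hold for every $k$.
\begin{enumerate}
\item {\em Convexity}. If $s\Longrightarrow u\Longrightarrow t$ and $s\simeq_kt$, then $u\simeq_ks$.
\item {\em Congruence}. If $x\sigma\simeq_kx\sigma'$ for all $x$, then $E\sigma\simeq_kE\sigma'$.
\item {\em Substitution}. If $E\simeq_kF$ and $\sigma$ respects sorts, then $E\sigma\simeq_kF\sigma$.
\item {\em Uniqueness}. Suppose that $H\Longrightarrow y$ does not hold and that $w=H[w/y]$. If $u\simeq_kH[u/y]$, then $u\simeq_kw$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k=0$, item 1 follows from the monotonicity of norms, and items 2 and 3 from~(\ref{eq-norm}).
We give the steps from $k$ to $k+1$.

1. By induction the path lies in one $\simeq_k$-class.
So the $k$-traces of moves from $t$ are among those from $u$, which are among those from $s$.
The two outer sets are equal.

2. A move from $E\sigma$ is some $\pi\sigma$, possibly followed by a move from an exposed $x\sigma$.
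Answer by $\pi\sigma'$, followed by the matching move from $x\sigma'$.

3. Suppose first that the move from $E\sigma$ is $\pi\sigma$.
By Lemma~\ref{lem-reflect}, $\pi$ is a move, so $F$ has a move $\pi'$ with the same $k$-trace.
By induction $\pi'\sigma$ and $\pi\sigma$ have the same $k$-trace.
Otherwise the move is a neutral path $\pi\sigma$ exposing some $x$, followed by a nonempty path $\pi_1$.
Then $\pi$ followed by the loop at $x$ is a move.
Its answer contains a path $\pi'$ from $F$ to $x$ with the $k$-trace of $\pi$.
Answer by $\pi'\sigma$ followed by $\pi_1$.

4. We show $u\simeq_jw$ by induction on $j\le k$.
For each label $g$, the numbers $\|u\|(g)$ and $\|w\|(g)$ solve one equation $\xi=\min(c,\|H\|(y)+\xi)$.
Since $\|H\|(y)\ge1$, its only solution is $c$.
Now let $u\simeq_jw$ with $j<k$.
A move from $H[u/y]$ or $H[w/y]$ can expose $y$ only by its last transition, so it is the image of a path from $H$.
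By congruence the two images of this path have the same $j$-trace.
Hence $u\simeq_{j+1}H[u/y]\simeq_{j+1}w$.
\qed\end{proof}

The {\em level} of a pair $(s,t)$ is the largest $k$ with $s\simeq_kt$.
It is $-1$ if there is no such $k$, and $\infty$ if every $k$ qualifies.
A level $k$ does not change when a component of the pair is replaced by a $\simeq_{k+1}$-equivalent term.

\begin{lemma}\label{lem-step}
If $(s,t)$ has finite level $k\ge1$, there are moves from $s$ and from $t$ that have the same $(k-1)$-trace and end in a pair of level $k-1$.
\end{lemma}
\begin{proof}
One of the two terms has a move $\pi$ whose $k$-trace the other cannot match.
The other has a move $\pi'$ with the $(k-1)$-trace of $\pi$.
Both moves split into blocks, one for each class listed in this trace.
If every term of every block of $\pi$ were $\simeq_k$-equivalent to every term of the corresponding block of $\pi'$, the $k$-traces would be equal.
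So two corresponding blocks contain a pair of level $k-1$. Stop the moves there.
\qed\end{proof}

\section{Finite Branching Property}\label{sec-fb}

We first confirm that tameness covers the two classes of Fu and Yin.

\begin{proposition}\label{prop-cover}
Branching bisimilarity of $\epsilon$-popping PDA and of $\epsilon$-pushing nPDA reduces in polynomial time to that of tame processes.
This remains true under the convention of~\cite{FY14} that a process with empty stack may be related only to itself.
\end{proposition}
\begin{proof}
An $\epsilon$-popping process has finitely many silent descendants, so all such processes are tame.
Given an $\epsilon$-pushing nPDA, put a new symbol $\bot$ at the bottom of the stack and add the rules $p\bot\act{\surd}p\bot$ for a new letter $\surd$.
In the original PDA a process can reach a non-silent transition exactly when its stack is nonempty.
So $\simeq$ relates empty stacks only to empty stacks, and $p\alpha\simeq q\beta$ if and only if $p\alpha\bot\simeq q\beta\bot$.
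Tameness follows from $|\alpha|\le\|p\alpha\bot\|(\surd)<\infty$.

For the other convention add $\bot$ in both cases, use a separate letter $\surd_p$ for each state, and add loops $pX\act{\sharp}pX$ with a new letter $\sharp$ for all $X\ne\bot$.
The only constraint these loops impose is that $p\bot$ be related to no other process $q\beta\bot$.
The arguments for tameness are unchanged.
\qed\end{proof}

The {\em type} of $A(t_1,\ldots,t_m)$ is $(A,\Sigma(t_1),\ldots,\Sigma(t_m))$.
A type is {\em legal} if it is the type of a process with nonempty stack that is reachable from $P$ or $Q$.
Let $\tau=(\langle pX\rangle,(\Sigma_r)_r)$ be legal, and let $\Sigma_\tau$ be the common sort of the terms of type $\tau$.
A {\em choice} for $\tau$ is a map $\chi$ that sends each $a\in\Sigma_\tau$ either to $a$ or to a variable $x_r$ with $a\in\Sigma_r$.
The {\em $\chi$-cost} of a term $E$ is $\sum_{a\in\Sigma_\tau}\|E\|(\chi(a))$.

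We use the following standard fact~\cite{EHRS00}.
For a process $P'$ and a state $q$, the set of all $\beta$ such that $q\beta$ is reachable from $P'$ is accepted by a finite automaton computable in polynomial time.

\begin{lemma}\label{lem-test}
In elementary time one can compute the legal types and decide whether $P$ and $Q$ are tame.
If they are, there is a small $\mathfrak{s}$ with the following property.
Whenever $\chi$ is a choice for a legal type with symbol $\langle pX\rangle$, $pX\Longrightarrow q\beta$, and $\tr{q\beta}$ has $\chi$-cost $c<\infty$, we have $|\beta|\le\mathfrak{s}(c+1)$.
\end{lemma}
\begin{proof}
The reachable processes form a regular set, and a finite automaton reading $\alpha$ from the bottom computes the sorts $\Sigma(r\alpha)$.
This gives the legal types.
We claim that $P$ and $Q$ are tame if and only if the following holds.
\begin{quote}
$(*)$ For each legal type, with symbol $\langle pX\rangle$, each choice $\chi$ for it and each $c<\infty$, there are finitely many $q\beta$ such that $pX\Longrightarrow q\beta$ and $\tr{q\beta}$ has $\chi$-cost at most $c$.
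\end{quote}
Suppose $(*)$ fails for the type of a reachable $pX\alpha$.
By~(\ref{eq-norm}), infinitely many silent descendants of $pX\alpha$ have norms bounded on $\Sigma_\tau$ by one constant.
The same bound holds along the paths that lead to them, and the other components are $\infty$.
K\"onig's lemma gives an infinite silent path of distinct processes that obey the bound.
The norm is eventually constant on it, contradicting tameness.

Conversely, let a reachable $P'$ have infinitely many silent descendants of norm $\|P'\|$.
Each has the form $q\beta\alpha$, where $P'\Longrightarrow pX\alpha$, the word $X\alpha$ is a suffix of the stack of $P'$, and $pX\Longrightarrow q\beta$.
By~(\ref{eq-norm}), for some choice for the type of $pX\alpha$ the cost of $\tr{q\beta}$ is at most the sum of the finite values of $\|P'\|$.
Infinitely many descendants share $pX\alpha$ and the choice, so $(*)$ fails.

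To test $(*)$, fix the type, $\chi$ and $q$.
For each $a\in\Sigma_\tau$ take a weighted automaton with states $\mathcal{Q}\cup\{\top\}$ and initial state $q$.
On reading $Y$ it goes from $r$ to $r'$ with weight $\|\tr{rY}\|(x_{r'})$, from $r$ to $\top$ with weight $\|\tr{rY}\|(a)$, and from $\top$ to $\top$ with weight $0$.
Edges of infinite weight are omitted.
It accepts in $\top$ if $\chi(a)=a$, and in $r$ if $\chi(a)=x_r$.
Form the product of these automata with an automaton for $\{\beta\mid pX\Longrightarrow q\beta\}$, adding the weights, and delete the states that lie on no accepting run.
The least weight of an accepting run on $\beta$ is the $\chi$-cost of $\tr{q\beta}$.

Let $\mathfrak{s}$ be a small bound on the number of states of these products.
A cycle of weight $0$ refutes $(*)$.
If there is none, any $\mathfrak{s}$ consecutive edges have positive weight.
This gives the stated bound and hence $(*)$.
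\qed\end{proof}

From now until the end of Section~\ref{sec-upper} we assume that $P$ and $Q$ are tame.

\begin{lemma}\label{lem-bound}
There is a small $\fb\ge1$ with the following property.
If $\tr{pX}\sigma$ has a legal type, $\pi$ is a path from $\tr{pX}$, and $\pi\sigma$ is a move, then every term on $\pi$ has height at most $\fb$.
\end{lemma}
\begin{proof}
A transition raises the height by at most $\fg$, so we may assume that $\pi\sigma$ is neutral.
Let $\tau$ be the type.
For each $a\in\Sigma_\tau$ fix a label $g_a$, with $a\in\Sigma(g_a)$, at which the norm has a constant finite value $n_a$ along $\pi\sigma$.
Let $E$ lie on $\pi$.
By~(\ref{eq-norm}), for each $a$ one of the following holds:
\begin{itemize}
\item $g_a=a$ and $\|E\|(a)=n_a$;
\item $\|E\|(x_r)=n_a-\|x_r\sigma\|(g_a)$ for some $r$ with $a\in\Sigma(x_r\sigma)$.
\end{itemize}
This assigns to $E$ a choice $\chi$ such that the $\chi$-cost of $E$ is a finite number depending only on $\chi$.
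That cost is at most $\fg\fm\cdot\hgt(E)$.
Since $\hgt(\tr{q\beta})\le|\beta|$, Lemma~\ref{lem-test} gives $\hgt(E')\le\mathfrak{s}(\fg\fm\cdot\hgt(E)+1)$ for every $E'$ on $\pi$ with the same choice.

List the choices in the order of their first use.
Let $M_i$ be the greatest height of a term that uses one of the first $i$ choices, and let $M_0=1$.
The first term using the next choice has height at most $M_i+\fg$.
Hence $M_{i+1}\le\mathfrak{s}(\fg\fm(M_i+\fg)+1)$.
There are at most $(\fg+1)^{\fg}$ choices, so all $M_i$ are small.
\qed\end{proof}

Let $\fj$ be the small number of pairs $(\ell,E)$ in which $\ell\in\cL\cup\{\epsilon\}$ and $E$ is a term of height at most $\fb$ over the symbols $\langle pX\rangle$ and the variables $x_q$.
The edge from a node labelled $A$ to its $i$-th argument is {\em silent} if $A(\vec x)\Longrightarrow x_i$.

\begin{definition}
A term is {\em admissible} if the following hold.
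\begin{enumerate}
\item Each subterm is a variable, a sum of at most $\fj$ summands, or a term of legal type.
\item No branch ends in an infinite sequence of silent edges.
\end{enumerate}
\end{definition}

Every subterm of a term is reachable from it, so $P$ and $Q$ are admissible.
Transitions preserve admissibility.
Indeed, a rule applied to a term of legal type creates subterms of the same types as it does when applied to a reachable process of that type.
Admissibility is also preserved when subterms are replaced by admissible terms of the same sort.

For a set $\cS$ of admissible terms let $\cS^{(0)}=\cS$.
Let $\cS^{(j+1)}$ consist of $\cS^{(j)}$ and all admissible $A(\vec t)$ whose arguments lie in $\cS^{(j)}$.

\begin{corollary}\label{cor-moves}
There is a small $\mathfrak{c}\ge1$ such that the following hold for every admissible $t$.
\begin{enumerate}
\item The moves from $t$ visit at most $\fj\cdot\sz(t)$ terms, each of size at most $\sz(t)+\mathfrak{c}$.
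\item Each move from $t$ can be shortened to at most $\mathfrak{c}\cdot\sz(t)$ transitions without changing any of its traces.
\item If $t\in\cS^{(j)}$, a move from $t$ stays in $\cS^{(j+\fb)}$ until it meets $\cS$.
If $\cS$ is closed under subterms, the move stays in $\cS^{(j+\fb)}$ throughout.
\end{enumerate}
\end{corollary}
\begin{proof}
At any point of a move consider the last exposed occurrence $t'$ in $t$, counting the root as exposed.
By Lemma~\ref{lem-bound} the current term is $t'$, or consists of a term of height at most $\fb$ placed over the arguments of $t'$.
This gives 1 and 3.
For 2 remove the cycles from the neutral part. By convexity each cycle lies in a single $\simeq_k$-class for every $k$.
\qed\end{proof}

\begin{proposition}\label{prop-approx}
For admissible $s,t$ we have $s\simeq t$ if and only if $s\simeq_kt$ for all $k$.
Whether $s\simeq_kt$ holds is decidable in time elementary in $\fg+k+\sz(s)+\sz(t)$.
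\end{proposition}
\begin{proof}
Bisimilar terms have equal norms, and they match each other's paths class by class up to silent transitions within a $\simeq$-class.
So ${\simeq}\subseteq{\simeq_k}$ by induction.
Conversely, let $s\simeq_kt$ for all $k$ and let $s\act{\ell}s'$.
By Corollary~\ref{cor-moves} there are finitely many candidates for $t''$ and $t'$ in the transfer property.
So one answer serves for all $k$, and $\bigcap_k{\simeq_k}$ is a branching bisimulation on admissible terms.
To decide $\simeq_k$, follow its definition recursively, using shortened moves and computing norms by bounded search.
\qed\end{proof}

\section{Upper Bound for Tame Processes}\label{sec-upper}

By Proposition~\ref{prop-approx} it is enough to compute a bound on the finite levels.
Fix a pair of admissible terms of finite level $e\ge0$.
Let $\Delta$ be the set of their subterms and $\cX$ the set of variables in $\Delta$.
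We use the small constants
\[L=\fm(\fb+1)+1,\quad h_0=(L+1)\fb+1,\quad K=2h_0L,\quad h_1=2h_0+K\fb,\quad h=h_1+2h_0,\]
and the finite set $\cK=\Delta^{(h)}$.
A {\em gap} is a pair of numbers $0\le k_0<k_1\le e$ such that some pair of terms of $\cK$ has level $k_1$ and none has a level in $[k_0,k_1)$.
Thus
\begin{equation}\label{eq-gap}
\simeq_{k_0}\text{ and }\simeq_{k_1}\text{ coincide on }\cK.
\end{equation}
The partition of $\cK$ by $\simeq_k$ is properly refined fewer than $|\cK|$ times as $k$ grows.
To bound $e$ it therefore suffices to bound the width $k_1-k_0$ of a gap.

Section~\ref{sec-decomp} finds pairs at levels throughout a gap that are all built over one small set of terms.
Section~\ref{sec-rep} treats the successors of these terms as unknowns and uses each pair to eliminate one of them.
Section~\ref{sec-algo} makes the resulting bound effective.

\subsection{Decomposition}\label{sec-decomp}

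The first lemma is the place where we exploit that the equivalence is branching rather than weak.
However far a term can pop silently, it is equivalent to a sum of boundedly many summands.

\begin{lemma}\label{lem-sum}
Let $(k_0,k_1)$ be a gap and $z\in\Delta^{(h_0)}$.
There is an admissible $\widehat z\simeq_{k_1}z$ that is either a variable in $\cX$, or a sum $\sum_i\ell_i.s_i$ such that all $s_i$ lie in $\cK$ and $s_i\not\simeq_{k_0}z$ whenever $\ell_i=\epsilon$.
\end{lemma}
\begin{proof}
Descend from the root of $z$ along silent edges for as long as one can stay in the $\simeq_{k_1}$-class of $z$.
By admissibility the descent stops, at a subterm $s$ say.
If $s$ is a variable, let $\widehat z=s$.

Otherwise let $C=\{s'\mid s\Longrightarrow s'\simeq_{k_1}s\}$.
A silent path from $s$ to a member of $C$ is neutral, and by convexity it stays in $C$.
By the choice of $s$ it exposes no argument of $s$.
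List the pairs $(\ell_i,s_i)$ such that $s'\act{\ell_i}s_i$ for some $s'\in C$, omitting those with $\ell_i=\epsilon$ and $s_i\in C$.
There are at most $\fj$ of them, by Lemma~\ref{lem-bound} or because $s$ is itself a sum.
All $s_i$ lie in $\Delta^{(h_0+\fb)}\subseteq\cK$.
Let $\widehat z=\sum_i\ell_i.s_i$.
If $\ell_i=\epsilon$ then $s_i\not\simeq_{k_1}z$, and hence $s_i\not\simeq_{k_0}z$ by~(\ref{eq-gap}).

A path from $s$ runs silently inside $C$, and then possibly takes one of the listed transitions and continues from $s_i$.
So $s$ and $\widehat z$ have equal norms.
Moreover, if $s\simeq_k\widehat z$ and $k<k_1$, their paths have the same $k$-traces.
By induction $s\simeq_{k_1}\widehat z$.
\qed\end{proof}

A {\em run} is a sequence $t_0,t_1,\ldots$ of admissible terms, each joined to the next by a given move.
It {\em stalls at $i$} if the $L$ moves from $t_i$ to $t_{i+L}$ expose no occurrence of depth $\fb+1$ in $t_i$.
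A run that does not stall loses height.

\begin{lemma}\label{lem-sink}
Let $\cS$ be closed under subterms and $t_{i_0}\in\cS^{(j)}$.
Suppose that the run extends to index $i_1+L$ and stalls at no $i\in[i_0,i_1)$.
\begin{enumerate}
\item $t_{i_1}\in\cS^{(\max(j,\fb)+L\fb)}$.
\item If $i_1-i_0\ge jL$, the path from $t_{i_0}$ to $t_{i_1}$ meets $\cS$.
\item If that path meets $\cS$, then $t_{i_1}\in\cS^{(h_0)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t_i\in\cS^{(j')}$ with $i\in[i_0,i_1)$.
One of the next $L$ moves exposes a term of $\cS^{(\max(j'-\fb-1,0))}$.
By Corollary~\ref{cor-moves} that move ends in $\cS^{(\max(j'-1,\fb))}$.
Repeat this argument, starting at $i_0$.
The last index so reached that does not exceed $i_1$ is less than $L$ away from $i_1$, which gives 1.
At most $j$ repetitions are needed to meet $\cS$, which gives 2.
For 3 apply 1, with $j=\fb$, from the first index by which $\cS$ has been met.
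\qed\end{proof}

A {\em play} from a pair $(s_0,t_0)$ of level $k$ consists of two runs obtained by repeated use of Lemma~\ref{lem-step}.
Thus $(s_i,t_i)$ has level $k-i$.
A side that stalls can be rebuilt from the other side.
This is the balancing step.

\begin{lemma}\label{lem-balance}
There is a small $R$ with the following property.
Suppose that the left run of a play stalls at $i$, and let $k'\ge0$ be the level of $(s_{i+L},t_{i+L})$.
Then there is an admissible pair $(E\theta,t_{i+L})$ of level $k'$ such that:
\begin{enumerate}
\item $\hgt(E)\le h_0$, and the variables of $E$ outside $\dom\theta$ occur in $s_i$;
\item $t_{i+L}$ and each $x\theta$, for $x\in\dom\theta$, are reached from $t_i$ by at most $L$ moves, along a path whose $k'$-trace has length at most $R$.
\end{enumerate}
The symmetric statement holds for the right run.
\end{lemma}
\begin{proof}
Write $s_i=E_0\sigma$ by replacing the occurrences of depth $\fb+1$ by fresh variables.
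The path from $s_i$ to $s_{i+L}$ is the image of a path from $E_0$ to some $E$.
By Lemma~\ref{lem-bound} all terms on the latter have height at most $\fb+1+L\fb=h_0$.

Each $x\sigma$ is reached from $s_i$ by at most $L-1$ transitions, and $s_i\simeq_{k'+L}t_i$.
The transfer property gives a term $x\theta\simeq_{k'+1}x\sigma$ that is reached from $t_i$ by at most $L-1$ moves.
By convexity each of these moves has a $k'$-trace of length at most $1$.
By congruence $E\theta\simeq_{k'+1}E\sigma=s_{i+L}$, so the new pair has level $k'$.
It is admissible because $x\theta$ and $x\sigma$ have the same sort.

The paths from $t_i$ to $t_{i+L}$ and from $s_i$ to $s_{i+L}$ have the same $k'$-trace.
The second visits a small number of distinct terms, since they are images of terms of height at most $h_0$ over the variables of $E_0$.
By convexity the neutral part of a move never returns to a class it has left.
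So the trace has small length.
\qed\end{proof}

We call $t_i$ the {\em pivot} of this step.

\begin{lemma}\label{lem-decomp}
There is a small $c$ such that for every gap $(k_0,k_1)$ there is a set $\cZ\subseteq\Delta^{(h_0)}$ of at most $c$ terms with the following property.
For every $d\ge1$ with $cd\le k_1-k_0$, some pair of terms of $(\cZ\cup\cX)^{(cd)}$ has its level in $[k_1-cd,\,k_1-d]$.
\end{lemma}
\begin{proof}
{\em The set $\cZ$.}
Take a pair of terms of $\cK$ of level $k_1$.
It lies in $\cZ_0^{(h)}$ for some $\cZ_0\subseteq\Delta$ of small cardinality.
Call a term {\em near} if it is reached from $\cZ_0$ by a path that stays in $\Delta^{(h_0)}$ and whose $k_0$-trace has length at most $R$.

Let $u\act{\ell}u'$ and $u\simeq_{k_1}z$, with $u,u',z\in\Delta^{(h_0)}$.
Then $\widehat z$ matches the $(k_1-1)$-trace of this transition.
Every silent transition of $\widehat z$ leaves its $\simeq_{k_1-1}$-class.
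So $u'$ is $\simeq_{k_1-1}$-equivalent to $z$ or to an argument of $\widehat z$, and by~(\ref{eq-gap}) it is $\simeq_{k_1}$-equivalent to it.
Consequently the near terms fall into at most $|\cZ_0|(\fj+1)^R$ classes of $\simeq_{k_1}$.
Let $\cZ$ consist of $\cZ_0$ and one near term from each of these classes.

Call $(s,t)$, and also its mirror image, {\em $j$-anchored} if
\[s\in\big(\cZ_0^{(j)}\cup\cZ\cup\cX\big)^{(h_0)}\qquad\text{and}\qquad t\in\cZ_0^{(j)}\cup\cZ.\]
The pair we started from is $h$-anchored.
Put $T(j)=K+(j+2h_0+K\fb)L$.

\medskip
{\em Claim.} Let $(s_0,t_0)$ be $j$-anchored of level $k$, where $k_0+T(j)+L\le k\le k_1$.
Then for some $m$ with $1\le m\le T(j)+L$ there is a $(j+m\fb)$-anchored pair of level $k-m$.

\medskip
Assume that the pair is oriented as displayed, and take a play of length $T(j)+L$ from it.
All its levels after the first lie in $[k_0,k_1)$.
Look for the least $i<T(j)$ such that
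\begin{quote}
the left run stalls at $i$, or $i\ge K$ and the right run stalls at $i$.
\end{quote}
Such an $i$ exists.
Otherwise neither run stalls in $[K,T(j))$, while $s_K,t_K\in\Delta^{(j+2h_0+K\fb)}$.
Items 2 and 3 of Lemma~\ref{lem-sink} then put $s_{T(j)}$ and $t_{T(j)}$ in $\cK$, which the gap excludes.

Apply Lemma~\ref{lem-balance} at $i$, to the left run if it stalls there and to the right run otherwise.
We show that the pivot $u$ satisfies
\begin{equation}\label{eq-pivot}
u\in\cZ_0^{(j+i\fb)}\qquad\text{or}\qquad u\in\Delta^{(h_1)}.
\end{equation}
\begin{itemize}
\item Suppose $u=s_i$.
Then $i\ge K=2h_0L$ and the left run does not stall before $i$.
The set $\cS=\cZ_0^{(j)}\cup\Delta$ is closed under subterms, and $s_0\in\cS^{(2h_0)}$.
By Lemma~\ref{lem-sink}(2) the path from $s_0$ to $s_i$ meets $\cS$.
If it meets $\Delta$, then $s_i\in\Delta^{(h_0)}$ by Lemma~\ref{lem-sink}(3).
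If not, it meets $\cZ_0^{(j)}$ and avoids $\cZ_0$, so $s_i\in\cZ_0^{(j+i\fb)}$ by Corollary~\ref{cor-moves}.
\item Suppose $u=t_i$.
If $t_0\in\cZ_0^{(j)}$ and the path to $t_i$ avoids $\Delta$, then $t_i\in\cZ_0^{(j+i\fb)}$.
Otherwise $t_{i'}\in\Delta^{(h_0)}$ for some $i'\le i$.
Let $i''=\max(i',\min(K,i))$.
Then $t_{i''}\in\Delta^{(h_0+K\fb)}$, and the right run does not stall in $[i'',i)$.
By Lemma~\ref{lem-sink}(1), $t_i\in\Delta^{(h_1)}$.
\end{itemize}

Let $m=i+L$.
The balanced pair has level $k-m\in[k_0,k_1)$.
If $u\in\Delta^{(h_1)}$, that pair lies in $\Delta^{(h_1+L\fb+h_0)}\subseteq\cK$, which the gap excludes.
So the first alternative of~(\ref{eq-pivot}) holds.

Let $v$ be one of the terms in item 2 of Lemma~\ref{lem-balance}.
If the path from $u$ to $v$ avoids $\cZ_0$, then $v\in\cZ_0^{(j+m\fb)}$.
If it meets $\cZ_0$, its remainder stays in $\Delta^{(L\fb)}$ and has a $k_0$-trace of length at most $R$.
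In that case $v$ is near, and we replace it by a $\simeq_{k_1}$-equivalent member of $\cZ$.
These replacements preserve the level and produce a $(j+m\fb)$-anchored pair.
The claim is proved.

\medskip
Now start from the pair of level $k_1$ and apply the claim until the level is at most $k_1-d$.
A pair of level $k_1-d'$ obtained in this way is $(h+d'\fb)$-anchored.
There is a small $c_1$ such that $d'+T(h+d'\fb)+L\le c_1d$ whenever $d'<d$.
So if $c_1d\le k_1-k_0$, the claim applies at every stage.
The last pair has its level in $[k_1-c_1d,k_1-d]$ and lies in $(\cZ\cup\cX)^{(h_0+h+c_1d\fb)}$.
Take $c\ge h_0+h+c_1\fb$ large enough to bound $|\cZ|$.
\qed\end{proof}

\subsection{Finite Representation}\label{sec-rep}

If a substitution raises the level of a pair by a large amount, it satisfies a nontrivial equation.

\begin{lemma}\label{lem-equation}
There is a small $C$ with the following property.
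Let $E,F$ be admissible terms of size at most $N$ with $E\not\simeq_jF$, and put $\Lambda=C^{j+1}N$.
Suppose that $\sigma$ respects sorts and $E\sigma\simeq_{k+\Lambda}F\sigma$, where $k\ge0$.
Then there are $y\in\dom\sigma$ and $H\ne y$, each reachable from $E$ or $F$, such that $\sz(H)\le\Lambda$ and $y\sigma\simeq_kH\sigma$.
\end{lemma}
\begin{proof}
We may assume $\mathfrak{c}>\fm$ in Corollary~\ref{cor-moves}.
Let $C=\mathfrak{c}^2+1$, and suppose that no such $y,H$ exist.
For $w\le\Lambda$ let $\mathcal{B}_w$ relate $G$ and $G'$ if both are reachable from $E$ or $F$, both have size at most $w$, and $G\sigma\simeq_{k+\Lambda-w}G'\sigma$.
These relations are symmetric and increase with $w$, and $(E,F)\in\mathcal{B}_N$.

Let $(G,G')\in\mathcal{B}_w$ with $w+\mathfrak{c}\le\Lambda$, and let $G\act{\ell}G_1$.
We show that one of the following holds:
\begin{itemize}
\item $\ell=\epsilon$ and $(G_1,G')\in\mathcal{B}_{w+\mathfrak{c}}$;
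\item $G'\Longrightarrow G''\act{\ell}G_1'$ with $(G,G''),(G_1,G_1')\in\mathcal{B}_{w+\mathfrak{c}}$.
\end{itemize}
If $G\in\dom\sigma$, our supposition forces $G'=G$, and the statement is trivial.
Otherwise apply the transfer property to $G\sigma\act{\ell}G_1\sigma$.
Its first alternative gives the first case.
In its second alternative, suppose that the silent part of the answer exposes some $y\in\dom\sigma$.
Then $y\sigma\simeq_kG\sigma$ by convexity, against the supposition.
So the answer is the image of a path from $G'$.
That path is a move by Lemma~\ref{lem-reflect}, and Corollary~\ref{cor-moves} bounds the sizes on it.

Consequently, if $Cw\le\Lambda$, a path of at most $\mathfrak{c}w$ transitions from $G$ is answered step by step from $G'$, with all the resulting pairs in $\mathcal{B}_{Cw}$.
We deduce by induction on $i$ that $\mathcal{B}_w\subseteq{\simeq_i}$ whenever $C^{i+1}w\le\Lambda$.
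For $i=0$, answer a path that attains a finite value $\|G\|(g)$, extended by its $g$-transition.
This gives $\|G'\|\le\|G\|$, and equality follows by symmetry.
For $i>0$, answer a shortened move.
The answer has the same $(i-1)$-trace, by the induction hypothesis and convexity.
Taking $i=j$ and $w=N$ gives $E\simeq_jF$, a contradiction.
\qed\end{proof}

Let $\mathbb{P}_N$ be the set of pairs of admissible terms of size at most $N$, up to sort-preserving renaming of variables.
It is finite, and can be listed in time elementary in $\fg+N$.
Let $f_e(N)$ be the largest level in $[0,e)$ of a pair in $\mathbb{P}_N$, or $0$ if there is none.
Put $n=c\fj$, with $c$ from Lemma~\ref{lem-decomp}.
For an increasing elementary function $\Phi$ define
\begin{equation}\label{eq-N}
N_0(e)=\Phi(\fg),\qquad N_{j+1}(e)=\Phi\big(N_j(e)+f_e(N_j(e))\big).
\end{equation}

\begin{lemma}\label{lem-gap}
If $\Phi$ is a sufficiently large elementary function, chosen independently of the input, then every gap satisfies $k_1-k_0<N_{n+1}(e)$.
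\end{lemma}
\begin{proof}
Take $\cZ$ from Lemma~\ref{lem-decomp}, and $\widehat z$ from Lemma~\ref{lem-sum} for each $z\in\cZ$.
If $\widehat z=\sum_i\ell_i.s_i$, choose fresh variables $y_{z,i}$ of sort $\Sigma(s_i)$, and put
\[S_z=\textstyle\sum_i\ell_i.y_{z,i},\qquad y_{z,i}\sigma=s_i.\]
If $\widehat z$ is a variable, put $S_z=\widehat z$.
The domain $\cY$ of $\sigma$ has at most $n$ elements, $\sigma$ respects sorts, and $S_z\sigma\simeq_{k_1}z$.

For a substitution $\rho$, call a term {\em $\rho$-protected} if each of its subterms that has an argument in $\cY$ equals $S_z\rho$ for some $z\in\cZ$.
Transitions preserve this property.
Indeed, a sum moves to one of its arguments, and any other non-variable root has no argument in $\cY$ to pass on.

Write $N_j=N_j(e)$, and define
\[\Lambda_j=C^{f_e(N_j)+2}N_j,\qquad d_0=1,\qquad d_{j+1}=c(d_j+1)+\Lambda_j.\]
Suppose that $k_1-k_0\ge d_{n+1}$.
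For $j=0,\ldots,n+1$ we construct sort-respecting substitutions $\rho_j$ with domain $\cY$ such that:
\begin{itemize}
\item[(a)] each $y\rho_j$ is admissible, is $\rho_j$-protected, and has size at most $d_j$;
\item[(b)] $y\rho_j\sigma\simeq_{k_1-d_j}y\sigma$ for each $y\in\cY$;
\item[(c)] at most $n-j$ variables of $\cY$ occur in the range of $\rho_j$.
\end{itemize}
Since (c) is absurd for $j=n+1$, this will prove $k_1-k_0<d_{n+1}$.
Let $\rho_0$ be the identity, and suppose that $\rho_j$ has been constructed for some $j\le n$.

\medskip
{\em Finding an equation.}
Lemma~\ref{lem-decomp} with $d=d_j+1$ gives a pair built over $\cZ\cup\cX$, to height at most $c(d_j+1)$, whose level $k$ satisfies $k_1-c(d_j+1)\le k<k_1-d_j$.
Replace the terms $z\in\cZ$ at the leaves of this construction by $S_z\rho_j$.
The result $(E,F)$ is admissible and $\rho_j$-protected.

The sizes of $E$ and $F$ are at most $\Theta(\fg+d_j)$ for a fixed elementary function $\Theta$ with $\Theta(x)\ge x$.
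We choose $\Phi$ so that $\Theta(\fg+d_j)\le N_j$ for all $j$.
One elementary $\Phi$ achieves this by induction, because once $\fg,d_j\le N_j$, the number $d_{j+1}$ is bounded by a fixed elementary function of $N_j+f_e(N_j)$.

By (b) and congruence, $(E\sigma,F\sigma)$ has level $k$.
By Lemma~\ref{lem-alg}(3), the level of $(E,F)$ is at most $k<e$.
It is therefore at most $f_e(N_j)$.
Now $k-\Lambda_j\ge k_1-d_{j+1}\ge k_0$.
So Lemma~\ref{lem-equation} gives $y\in\cY$ and $H\ne y$, each reachable from $E$ or $F$, with $\sz(H)\le\Lambda_j$ and
\begin{equation}\label{eq-found}
y\sigma\simeq_{k_1-d_{j+1}}H\sigma.
\end{equation}
The term $H$ is admissible and $\rho_j$-protected.
The variable $y$, and every variable of $\cY$ in $H$, occurs in the range of $\rho_j$.

\medskip
{\em The equation is guarded.}
Suppose that $H\Longrightarrow y$.
Since $H\ne y$, this path has a last transition $G\act{\epsilon}y$, and $y$ is an argument of $G$.
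By protection $G=S_z\rho_j$ for some $z$, and $y=y_{z,i}\rho_j$ for some $i$ with $\ell_i=\epsilon$.
We have $H\sigma\Longrightarrow G\sigma\act{\epsilon}y\sigma$, so~(\ref{eq-found}) and convexity give $G\sigma\simeq_{k_0}y\sigma$.
Together with (b) this yields
\[z\simeq_{k_0}S_z\rho_j\sigma\simeq_{k_0}y_{z,i}\rho_j\sigma\simeq_{k_0}s_i,\]
contrary to Lemma~\ref{lem-sum}.

\medskip
{\em Eliminating $y$.}
Let $W$ be the term with $W=H[W/y]$, obtained by redirecting to the root all edges of $H$ that lead to $y$.
It does not contain $y$, and $\sz(W)\le\sz(H)$.
Apply $\sigma$ to the variables of $H$ other than $y$.
The result still cannot reach $y$ silently, since $y$ does not occur in the range of $\sigma$.
So~(\ref{eq-found}) and Lemma~\ref{lem-alg}(4) give
\[W\sigma\simeq_{k_1-d_{j+1}}y\sigma.\]
In particular $\Sigma(W)=\Sigma(y)$, so the types in $W$ are those in $H$.
An infinite sequence of silent edges in $W$ would either end inside one copy of $H$, or cross a copy from its root to $y$.
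Both are impossible, so $W$ is admissible.

Let $\rho_{j+1}=\rho_j[W/y]$.
Property (b) follows by congruence.
Property (c) holds because $y$ has left the range and no variable of $\cY$ has entered it.
The terms in the new range are admissible and have size at most $d_j+\Lambda_j\le d_{j+1}$.
Each of their non-variable subterms is $G[W/y]$ for a non-variable subterm $G$ of $H$ or of the old range.
If $G[W/y]$ has an argument in $\cY$, then so has $G$.
Then $G=S_z\rho_j$ for some $z$, and $G[W/y]=S_z\rho_{j+1}$.
This proves (a).

We conclude that $k_1-k_0<d_{n+1}\le N_{n+1}$.
\qed\end{proof}

Fix such a $\Phi$, with $\Phi(x)>x$.

\begin{corollary}\label{cor-level}
There is an increasing elementary function $\Psi$ such that every pair in $\mathbb{P}_N$ of finite level $e\ge0$ satisfies $e\le\Psi(N_{n+1}(e)+N)$.
\end{corollary}
\begin{proof}
List the levels in $[0,e]$ that are taken by pairs of terms of $\cK$.
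There are fewer than $|\cK|$ of them, and the last is $e$.
By Lemma~\ref{lem-gap}, the first of them and the difference of any two consecutive ones are at most $N_{n+1}(e)$.
So $e\le|\cK|\cdot N_{n+1}(e)$.
Finally, $|\cK|$ is elementary in $\fg+N$, and $\fg\le N_{n+1}(e)$.
\qed\end{proof}

\subsection{Algorithm}\label{sec-algo}

The bound of Corollary~\ref{cor-level} depends on $e$, but only through levels smaller than $e$.
As in~\cite{JS19}, this lets us compute a uniform bound by successive correction.
Start with $e_0=0$. Round $i$ proceeds as follows.
\begin{enumerate}
\item Compute $N_0(e_i),\ldots,N_{n+1}(e_i)$ and $M=\Psi(N_{n+1}(e_i)+N_n(e_i))$.
\item If some pair in $\mathbb{P}_{N_n(e_i)}$ has its level in $[e_i,M]$, put $e_{i+1}=M+1$ and start the next round.
\item Otherwise put $k=\Psi(N_{n+1}(e_i)+\sz(P)+\sz(Q))+1$, and report whether $P\simeq_kQ$.
\end{enumerate}
All steps are effective by Proposition~\ref{prop-approx}.

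\begin{lemma}\label{lem-correct}
If step 3 is reached, then $P\simeq_kQ$ if and only if $P\simeq Q$.
\end{lemma}
\begin{proof}
Suppose that some pair in $\mathbb{P}_{N_n(e_i)}$ has a finite level $e\ge e_i$, and take $e$ least.
Then $f_e$ and $f_{e_i}$ agree on all arguments up to $N_n(e_i)$.
By~(\ref{eq-N}), $N_j(e)=N_j(e_i)$ for all $j\le n+1$.
Corollary~\ref{cor-level} gives $e\le M$, so step 2 would have applied.

Hence there is no such pair, and $N_{n+1}(e)=N_{n+1}(e_i)$ for every $e\ge e_i$.
For $e<e_i$ we have $N_{n+1}(e)\le N_{n+1}(e_i)$ by monotonicity.
By Corollary~\ref{cor-level} the level of $(P,Q)$ is either less than $k$ or infinite.
Now apply Proposition~\ref{prop-approx}.
\qed\end{proof}

Let $F_0(x)=x+1$, $F_{j+1}(x)=F_j^{x+1}(x)$ and $F_\omega(x)=F_{x+1}(x)$.
The class \ACK\ consists of the problems decidable in time $F_\omega(\varphi(\fg))$ for some primitive recursive $\varphi$.
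Hardness is understood under primitive recursive reductions~\cite{Sch16}.

\begin{theorem}\label{thm-upper}
Branching bisimilarity of tame processes is decidable and belongs to \ACK.
\end{theorem}
\begin{proof}
It remains to bound the running time.
The {\em rank} of round $i$ is $(\kappa_0,\ldots,\kappa_n)$, where $\kappa_j$ is the number of pairs in $\mathbb{P}_{N_j(e_i)}$ of level at least $e_i$.
Suppose that round $i+1$ takes place.
Let $j\le n$ be least such that $\mathbb{P}_{N_j(e_i)}$ contains a pair with level in $[e_i,e_{i+1})$.
By~(\ref{eq-N}) the numbers $N_0,\ldots,N_j$ are the same in both rounds.
So $\kappa_0,\ldots,\kappa_{j-1}$ are unchanged and $\kappa_j$ decreases.
The ranks thus decrease lexicographically, and the algorithm stops.

We have $f_e(N)\le e$.
So $\fg+n+e_{i+1}$, the entries of the rank of round $i$, and the time spent in that round are all less than a fixed primitive recursive function of $\fg+n+e_i$.
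On arguments at least $2$ this function is bounded by $F_b$ for some absolute constant $b$.
Put $m_i=F_b^{i+1}(\fg+n)$.
Then all these quantities for round $i$ are less than $m_i$.

We claim that if the ranks of rounds $i,\ldots,i'$ differ only in their last $j$ entries, then $m_{i'+1}\le F_{b+j}(m_i)$.
For $j=0$ we have $i'=i$, and the claim is clear.
For $j+1$, the first of the last $j+1$ entries does not increase and starts below $m_i$.
It therefore divides the rounds into at most $m_i$ intervals, to each of which the induction hypothesis applies.
Hence $m_{i'+1}\le F_{b+j}^{m_i}(m_i)\le F_{b+j+1}(m_i)$.

Taking $j=n+1$ bounds both the number of rounds and the time of each round by $F_{b+n+1}(m_0)$.
Since $n$ is small, the total time is at most $F_\omega(\varphi(\fg))$ for a primitive recursive $\varphi$.
\qed\end{proof}

\section{Ackermann-Completeness}\label{sec-lower}

The matching lower bound is due to Jan\v{c}ar~\cite{Jan14} and, without silent transitions, to Zhang, Yin, Long and Xu~\cite{ZYLX20}.
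We recall a version of their reduction so that normedness can be checked.
It uses the Defender's Forcing technique of~\cite{JSr08}.

A {\em reset machine} has finitely many counters and instructions $\iota=(s,o,s')$.
Here $s,s'$ are control states, and $o$ is one of $\mathrm{inc}_i$, $\mathrm{dec}_i$ and $\mathrm{reset}_i$.
A decrement is blocked when its counter is zero.
It is \ACK-hard to decide whether a control state $s_f$ is reachable from $s_0$ with all counters initially zero~\cite{Schn10,Sch16}.

\begin{proposition}\label{prop-hard}
Bisimilarity of nPDA without silent rules is \ACK-hard.
\end{proposition}
\begin{proof}
The stack symbols are $\bot$ and the operations, and the stack records a computation.
For each counter $i$ there are test states $t_{i,0}$ and $t_{i,1}$.
They pop every symbol with one letter $a$, with the following exceptions.
The state $t_{i,0}$ spends two letters $a$ on $\mathrm{inc}_i$, and $t_{i,1}$ spends two on $\mathrm{dec}_i$, each through an auxiliary state that pops any symbol.
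On popping $\mathrm{reset}_i$ both enter a state $r$, which pops every symbol with one $a$.
If $\alpha$ records a computation, then $t_{i,0}\alpha\simeq t_{i,1}\alpha$ exactly when counter $i$ is zero at its end.

For each control state $s$ there are states $p_{s,0}$ and $p_{s,1}$.
For all $X$ and all $j,k\in\{0,1\}$ add the following rules.
\begin{itemize}
\item If $\iota=(s,o,s')$ is not a decrement, add $p_{s,j}X\act{\iota}p_{s',j}oX$.
\item If $\iota=(s,o,s')$ with $o=\mathrm{dec}_i$, add
\[p_{s,j\oplus k}X\act{\iota}q_{\iota,j,k}X,\qquad q_{\iota,j,k}X\act{b}p_{s',j}oX,\qquad q_{\iota,j,k}X\act{c}t_{i,k}X,\]
where $\oplus$ is addition modulo $2$.
\item Add $p_{s,j}X\act{d}rX$ for every $s$, and add $p_{s_f,0}X\act{f}rX$.
\end{itemize}
This PDA is normed.
For a decrement $\iota$, the $\iota$-transitions of $p_{s,0}\alpha$ and $p_{s,1}\alpha$ match exactly when $p_{s',0}o\alpha\simeq p_{s',1}o\alpha$ or $t_{i,0}\alpha\simeq t_{i,1}\alpha$.

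If a computation reaches $s_f$, backward induction along it gives $p_{s_0,0}\bot\not\simeq p_{s_0,1}\bot$.
Suppose that none does.
Take the pairs $(p_{s,0}\alpha,p_{s,1}\alpha)$ in which $\alpha$ records a computation ending in $s$, and the pairs $(q_{\iota,0,k}\alpha,q_{\iota,1,k}\alpha)$ in which the decrement $\iota$ is enabled after that computation.
Their symmetric closure, together with $\simeq$, is a bisimulation.
\qed\end{proof}

An nPDA without silent rules is both $\epsilon$-popping and $\epsilon$-pushing, and its processes are tame.
Propositions~\ref{prop-cover} and~\ref{prop-hard} and Theorem~\ref{thm-upper} now give the main result.

\begin{theorem}\label{thm-main}
Branching bisimilarity is \ACK-complete for each of the following: tame processes, $\epsilon$-popping PDA, $\epsilon$-popping nPDA, and $\epsilon$-pushing nPDA.
\end{theorem}

\section{Conclusion}\label{sec-conclusion}

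\begin{figure}[t]
\begin{center}
\begin{tabular}{|l|c|}\hline
Model & Branching bisimilarity\\ \hline\hline
$\epsilon$-Popping {\bf nPDA}/{\bf PDA} & \ACK-complete\\ \hline
$\epsilon$-Pushing {\bf nPDA} & \ACK-complete\\ \hline
Tame processes & \ACK-complete\\ \hline\hline
$\epsilon$-Pushing {\bf PDA} & $\Sigma^1_1$-complete~\cite{FY14}\\ \hline
{\bf nPDA} & Undecidable~\cite{YFHHT14}, $\Sigma^1_1$-complete~\cite{FY14}\\ \hline
\end{tabular}
\end{center}
\caption{Complexity on the Two Sides of the Dividing Line\label{fig-after}}
\end{figure}

Fig.~\ref{fig-after} collects the results.
For tame processes, nondeterministic silent transitions leave the problem in the same complexity class as strong bisimilarity.
Whether they push or pop does not matter.
Any undecidability proof for branching bisimilarity of PDA must use silent transitions that build unboundedly high stacks without changing the distance to any letter.

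Two questions remain.
Without silent transitions, bisimilarity is primitive recursive when the number of states is fixed~\cite{JS19}.
Our number $n$ of unknowns depends on the whole PDA, and we do not know whether that result extends to tame processes.
Our method also says nothing about processes that are not tame, even those with a single state.

\end{document}
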